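\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\re}{\sim_R}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{quest}{Question}

\begin{document}

\title{Ramsey equivalence of $K_n$ and $K_n+K_{1,g}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g(n)$ be the largest $g$ such that every graph which is Ramsey for $K_n$ is also Ramsey for the disjoint union of $K_n$ and a star with $g$ leaves. We prove that $g(n)=\Theta(n^2)$. This settles, up to a constant factor, a problem of Fox, Grinshpun, Liebenau, Person, and Szab\'o \cite{FGLPS}, for which the previous bounds were linear and exponential in $n$.
\end{abstract}
\maketitle

We write $G\to H$, and call $G$ Ramsey for $H$, when no red-blue colouring of the edges of $G$ avoids a monochromatic copy of $H$. Two graphs $H_1$ and $H_2$ with exactly the same Ramsey graphs are called Ramsey equivalent, denoted $H_1\re H_2$. This notion is due to Szab\'o, Zumstein, and Z\"urcher \cite{SZZ}.

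Fox, Grinshpun, Liebenau, Person, and Szab\'o \cite{FGLPS} proved that every graph Ramsey equivalent to $K_n$ is a disjoint union $K_n+H$, where $H$ contains no $K_n$. The known equivalences come from taking $H$ to be a union of smaller cliques. For instance, $K_n\re K_n+K_{n-2}$ by \cite{SZZ}, and Bloom and Liebenau \cite{BL} showed that $K_n\re K_n+K_{n-1}$ for $n\geq 4$. In all of these, the components of $H$ are smaller than $K_n$ itself.

How large can a component of $H$ be? As a test case, the authors of \cite{FGLPS} posed the problem of determining
\[g(n)=\max\{g: K_n\re K_n+K_{1,g}\},\]
and noted that $g(n)$ is at least linear and at most exponential in $n$. Clemens, Liebenau, and Reding \cite{CLR} raised the problem again, and asked in particular whether a star with $n$ vertices can be added to $K_n$. We know of no later progress. Here we find the order of magnitude of $g(n)$.

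\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that, for all $n\geq 4$,
\[cn^2\leq g(n)<n^2-n.\]
\end{theorem}

Both bounds hold in a stronger form. For the lower bound, we can add exponentially many stars at once.

\begin{theorem}\label{lower}
There is an absolute constant $c>0$ such that, if $n$ is sufficiently large, $1\leq g\leq cn^2$, and $1\leq s\leq 2^{n/5}$, then $K_n\re K_n+sK_{1,g}$.
\end{theorem}

The upper bound holds for every connected graph.

\begin{theorem}\label{upper}
If $n\geq 4$ and $K_n\re K_n+H$, then every component of $H$ has at most $n^2-n$ vertices.
\end{theorem}

Thus the largest connected graph which can be added to $K_n$ has $\Theta(n^2)$ vertices.

Our starting point is the Ramsey stability method of Bloom and Liebenau \cite{BL}. They show that if $G\to K_n$, then $G$ remains Ramsey for $K_{n-1}$ after any $2n-2$ vertices are deleted. To do so they assign the deleted vertices to the nodes of a fixed auxiliary graph, and use that graph to recolour the edges meeting them. In our problem the part of $G$ to be deleted is a subgraph of bounded degree, which may meet every vertex of $G$. We therefore label \emph{all} the vertices, using the cliques of a random auxiliary graph as labels, and recolour every edge according to the labels of its ends. Most of the work lies in showing that the labels can be chosen without losing a logarithmic factor.

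\medskip
\noindent
{\bf Notation.} Graphs are finite and simple, and a colouring is a red-blue colouring of the edges unless we say otherwise. We write $sH$ for $s$ disjoint copies of $H$, and $[u]$ for $\{1,\dots,u\}$. The neighbourhood of $v$ in a graph $D$ is $N_D(v)$, and $N_D[v]=N_D(v)\cup\{v\}$. Logarithms are natural. The letter $C$ denotes an absolute constant, which may change from one occurrence to the next.

\medskip
\noindent
{\bf Structure of the paper.} Section~\ref{sec-stability} contains the stability lemma for subgraphs of bounded degree. Theorems~\ref{main} and~\ref{lower} are deduced in Section~\ref{sec-proof}, apart from the upper bound, which comes from the proof of Theorem~\ref{upper} in Section~\ref{sec-upper}. We end with some open questions.

\section{Ramsey stability}\label{sec-stability}

The aim of this section is the following lemma.

\begin{lemma}\label{stability}
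There are absolute constants $c_0>0$ and $\ell_0$ with the following property. Let $n\geq\ell\geq\ell_0$, and let $D$ be a spanning subgraph of $G$ with maximum degree at most $c_0\ell^2$. If $G-E(D)$ contains no $K_n$, then $G$ has a colouring with no red $K_n$ and no blue $K_\ell$.
\end{lemma}

The case $\ell=n$ can be read as a stability statement.

\begin{corollary}\label{cor}
If $n\geq\ell_0$ and $G\to K_n$, then $G$ still contains $K_n$ after the edges of any subgraph of maximum degree at most $c_0n^2$ are deleted.
\end{corollary}

Throughout this section we put
\[u=106,\qquad m=\lfloor \ell/(2u^2)\rfloor,\qquad M=2u^2m,\qquad r=\lceil m^{1/30}\rceil,\]
and we assume that $m$ is sufficiently large. The constants $C$ do not depend on $c_0$.

\subsection*{The auxiliary graph}
We shall use a $u$-partite graph $Q$ with parts $X_1,\dots,X_u$, each of size $m$. Its vertices are called \emph{letters} and its copies of $K_u$ are called \emph{words}, so a word has one letter in each part. Two words are \emph{linked} if some letter of one is adjacent to some letter of the other. Since words are cliques,
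\begin{equation}\label{link}
\text{two words which each share a letter with some word are linked.}
\end{equation}
In particular, two words with a common letter are linked. A letter \emph{dominates} a set $Y\se X_j$ if it has at least $\abs{Y}/u^2$ neighbours in $Y$.

\begin{lemma}\label{aux}
The graph $Q$ can be chosen with the following properties.
\begin{enumerate}
\item[(Q1)] There are at least $m^u/C$ words.
\item[(Q2)] There is an edge between any two sets of at least $\sqrt m$ letters which lie in different parts.
\item[(Q3)] Every $Y\se X_j$ with $1\leq\abs{Y}\leq m^{1/4}$ is dominated by at most $um/\abs{Y}^2$ letters.
\item[(Q4)] For every $X\se X_j$ with $\abs{X}=r$ there is a set $\Sigma(X)$ of at most $r$ letters such that every $Y\se X$ with $\abs{Y}\geq rm^{-1/40}$ is dominated by at most $r/\abs{Y}$ letters outside $\Sigma(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Join letters in different parts independently with probability $p=2^{-16u^2}$. We show that each property holds with probability $1-o(1)$. The number of words has mean $p^{\binom u2}m^u$ and variance $O(m^{2u-2})$, which gives (Q1). The probability that (Q2) fails is at most $u^2m^{2\lceil\sqrt m\rceil}(1-p)^m=o(1)$.

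A given letter dominates a given non-empty set $Y\se X_j$ with probability at most $2^{\abs{Y}}p^{\abs{Y}/u^2}\leq e^{-10\abs{Y}}$. The edges from distinct letters to $X_j$ are independent. Hence, if $\abs{Y}=y\leq m^{1/4}$ and $b=\lceil um/y^2\rceil$, the probability that at least $b$ letters dominate $Y$ is at most
\[\binom{um}{b}e^{-10yb}\leq\left(ey^2e^{-10y}\right)^b\leq e^{-y\sqrt m}.\]
There are at most $(um)^y$ sets $Y$ of size $y$, and (Q3) follows.

For (Q4), fix $X$. Call a set $Z$ of letters an \emph{obstacle} for $X$ if, for some $Y\se X$ with $\abs{Y}\geq rm^{-1/40}$, we have $\abs{Z}=\lceil r/\abs{Y}\rceil$ and every letter of $Z$ dominates $Y$. Obstacles have size at most $2m^{1/40}$. The probability that $X$ has $a=\lceil\log m\rceil$ pairwise disjoint obstacles is therefore at most
\[\left(2^r(um)^{2m^{1/40}}e^{-10r}\right)^a\leq e^{-8ra}\leq m^{-8r}.\]
As there are at most $um^r$ sets $X$, with probability $1-o(1)$ this happens for none of them. Let $\Sigma(X)$ be the union of a maximal family of disjoint obstacles for $X$. Then $\abs{\Sigma(X)}\leq 2m^{1/40}\log m\leq r$, and every obstacle meets $\Sigma(X)$, as required.
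\end{proof}

We fix such a graph $Q$. A \emph{labelling} $\phi$ of a graph assigns a word to each vertex $v$. We denote the letter of this word in $X_i$ by $\phi_i(v)$, and say that $v$ \emph{uses} it.

\subsection*{Counting bad labellings}
Call a labelling of a graph $F$ \emph{bad} if
\begin{enumerate}
\item[(B1)] any two vertices which use a common letter are adjacent;
\item[(B2)] adjacent vertices have linked words;
\item[(B3)] no letter is used exactly once; and
\item[(B4)] either no letter is used more than $m^{9/10}$ times, or there is an $i$ such that at most $2u^2m^{1/10}$ letters of $X_i$ are used.
\end{enumerate}
We shall see that every large blue clique in our recolouring gives rise to a bad labelling of a connected induced subgraph of $D$.

In the next two lemmas, $F$ is a connected graph on $N$ vertices, where $2\leq N\leq M$. We write $d(v)$ for the degree of $v$ in $F$, and put $\eta_v=d(v)/M\leq1$.

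A \emph{list system} assigns to each vertex $v$ a pair $P_v=\{i,j\}\se[u]$ and a set $A_v\se X_i\times X_j$. A labelling \emph{obeys} it if $(\phi_i(v),\phi_j(v))\in A_v$ for every $v$. The first step is to show that, for a typical vertex of large degree, (B1), (B2) and (B4) leave only about $m$ of the $m^2$ possibilities for some pair of its letters. The proof records a small amount of information which restricts the rest of the labelling, in the spirit of the method of Kleitman and Winston \cite{KW}.

\begin{lemma}\label{lists}
There is a collection of at most $C^N$ list systems, each satisfying
\begin{equation}\label{listsize}
\prod_v\abs{A_v}\leq\prod_v \left(Cm\,\eta_v^{-50}\right),
\end{equation}
such that every bad labelling of $F$ obeys one of them.
\end{lemma}

\begin{proof}
Call $v$ \emph{heavy} if $\eta_v>m^{-1/50}$. A vertex which is not heavy can be given the \emph{full} list $X_1\times X_2$, since then $m^2\leq m\eta_v^{-50}$. We may therefore assume that some vertex is heavy, so that $N\geq m^{49/50}$. Given a bad labelling $\phi$, we construct a list system which it obeys and which satisfies \eqref{listsize}, and then count the systems which can arise. There are two cases, according to (B4).

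\medskip\noindent
\emph{Case 1: no letter is used more than $m^{9/10}$ times.}
Choose $r$ vertices independently and uniformly at random. The probability that two of the choices use a common letter is at most $r^2um^{9/10}/N=o(1)$. The number of choices adjacent to a given heavy vertex $v$ is binomial with mean at least $r\eta_v\geq m^{1/75}$. By Chernoff's inequality and a union bound, there is thus a set $S$ of $r$ vertices, with pairwise disjoint words, such that $S_v=S\cap N_F(v)$ satisfies
\[\abs{S_v}\geq r\eta_v/2\geq rm^{-1/40}\]
for every heavy $v$.

Let $\Sigma=\bigcup_j\Sigma(\phi_j(S))$. At most $urm^{9/10}=O(m^{14/15})$ vertices use a letter of $\Sigma$. We give full lists to these, and to the vertices which are not heavy. The former contribute an extra factor of at most $m^{O(m^{14/15})}\leq 2^N$ to \eqref{listsize}.

Let $v$ be any other vertex. By (B2), its word is linked to the word of every vertex in $S_v$. By the pigeonhole principle there are $i\neq j$ such that $\phi_i(v)$ dominates $\phi_j(S_v)$, which is a set of $\abs{S_v}$ letters. Let $A_v$ consist of the pairs $(x,y)\in X_i\times X_j$ such that $x\notin\Sigma$ and $x$ dominates $\phi_j(S_v)$. By (Q4), $\abs{A_v}\leq mr/\abs{S_v}\leq 2m/\eta_v$.

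This system is determined by $S$, the words on $S$, the set of vertices with full lists, and the pairs $(i,j)$. So at most $(Nm^u)^r2^Nu^{2N}\leq C^N$ systems arise in this case.

\medskip\noindent
\emph{Case 2: at most $2u^2m^{1/10}$ letters are used from some part.}
Say that this part is $X_1$, and let $Z\se X_1$ be the set of letters used. Put $t=\lceil m^{1/5}\rceil$. We define a digraph on $Z$, a set $S$ of vertices, and a set $\Sigma$ of letters outside $X_1$.

For each ordered pair $(z,z')$ of distinct letters of $Z$, let $T(z,z')$ be the set of vertices which use $z'$ but use no neighbour of $z$. A \emph{sunflower} in $T(z,z')$ is a subset in which no letter other than $z'$ is used twice.
\begin{enumerate}
\item[(i)] If $T(z,z')$ contains a sunflower of size $t$, choose one and call it $S(z,z')$. Add its vertices to $S$, and draw an arc from $z$ to $z'$. Add to $\Sigma$ every letter outside $X_1$ which dominates $\phi_j(S(z,z'))$ for some $j\geq2$.
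\item[(ii)] Otherwise, choose a maximal sunflower, and add to $\Sigma$ all the letters it uses outside $X_1$. Draw an arc from $z'$ to $z$. By maximality, every vertex of $T(z,z')$ now uses a letter of $\Sigma$.
\end{enumerate}
Any two letters of $Z$ are joined by an arc in at least one direction. By (Q3), each ordered pair contributes at most $u^2m^{3/5}$ letters to $\Sigma$. Hence $\abs{\Sigma}=O(m^{4/5})$ and $\abs{S}=O(m^{2/5})$.

For a vertex $v$, let $L(v)$ be the set of $z\in Z$ such that all vertices of $S$ using $z$ lie in $N_F[v]$. By (B1), $\phi_1(v)\in L(v)$. For $z\in L(v)$, let $O_v(z)$ be the set of out-neighbours of $z$ in $L(v)$.

Suppose that $v$ uses no letter of $\Sigma$, and let $z=\phi_1(v)$. We claim that $v$ uses a neighbour of each $z'\in O_v(z)$. If the arc from $z$ to $z'$ was drawn by applying (ii) to $(z',z)$, then $v\notin T(z',z)$, which is exactly the claim. Otherwise it was drawn by applying (i) to $(z,z')$. Since $z'\in L(v)$, the vertex $v$ is adjacent to every $w\in S(z,z')$, so its word is linked to theirs. By the definition of $T(z,z')$, no such $w$ uses a neighbour of $z$. If $v$ used no neighbour of $z'$, then each of these links would join $\phi_i(v)$ to $\phi_j(w)$ for some $i,j\geq 2$. Then some $\phi_i(v)$ with $i\geq2$ would dominate some $\phi_j(S(z,z'))$ with $j\geq 2$, and so would lie in $\Sigma$. This contradiction proves the claim.

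Neighbours of letters in $Z$ lie outside $X_1$. It follows that for every vertex $v$ there is an $i\geq 2$ such that $(\phi_1(v),\phi_i(v))$ belongs to
\[A_v=\{(z,x)\in L(v)\times X_i: x\in\Sigma\text{ or }x\text{ dominates }O_v(z)\}.\]
To bound $\abs{A_v}$, arrange the letters $z\in L(v)$ in increasing order of $\abs{O_v(z)}$. The first $a$ of them span at least $\binom a2$ arcs, so the $a$th has $\abs{O_v(z)}\geq (a-1)/2$. Since $\abs{Z}\leq m^{1/4}$, property (Q3) gives
\[\abs{A_v}\leq\abs{Z}\abs{\Sigma}+m+\sum_{a\geq2}\frac{4um}{(a-1)^2}\leq Cm.\]

This system is determined by $Z$, the digraph, $\Sigma$, the set $S$ with the restriction of $\phi_1$ to $S$, and the indices $i$. So at most $\exp(O(m^{4/5}\log m))u^N\leq C^N$ systems arise in this case.
\end{proof}

The factors $\eta_v^{-50}$ are now recovered from the other $u-2$ letters. By (B1) and (B3), each of these is shared with a neighbour, which is a strong restriction when the degree is small.

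\begin{lemma}\label{count}
The number of bad labellings of $F$ is at most $\prod_v \left(Cd(v)m^{u-2}\right)$.
\end{lemma}

\begin{proof}
Given a bad labelling, choose for each letter in use a vertex of largest degree among those using it, and call this vertex its \emph{owner}. Let $I_v$ be the set of $i$ such that $v$ does not own $\phi_i(v)$.

Consider the vertices using a given letter. There are at least two of them, by (B3), and all the $\eta_v$ are at most $1$. So the product of $\eta_v$ over the non-owners is at most the value of $\eta_v$ at the owner. It is therefore at most the square root of the product over all these vertices. Multiplying over all letters in use, we get
\begin{equation}\label{owners}
\prod_v\eta_v^{\abs{I_v}}\leq\prod_v\eta_v^{u/2}.
\end{equation}

Fix a list system from Lemma~\ref{lists}, and one of the at most $2^{uN}$ families $(I_v)$ satisfying \eqref{owners}. A bad labelling which obeys this system and gives rise to this family is determined by the following data for each $v$:
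\begin{itemize}
\item an element of $A_v$;
\item the letter $\phi_i(v)$ for each $i\notin P_v\cup I_v$, for which there are $m\leq M$ choices;
\item the owner of $\phi_i(v)$ for each $i\in I_v\sm P_v$, for which there are at most $d(v)=M\eta_v$ choices, by (B1).
\end{itemize}
Indeed, the first two items specify every letter at its owner. Since $\abs{I_v\sm P_v}\geq\abs{I_v}-2$, it follows from \eqref{listsize} and \eqref{owners} that the number of such labellings is at most
\[\prod_v\abs{A_v}M^{u-2}\eta_v^{\abs{I_v}-2}\leq\prod_v \left(Cm^{u-1}\eta_v^{u/2-52}\right).\]
Finally, $u/2-52=1$ and $m\eta_v\leq d(v)$.
\end{proof}

To sum this estimate over the subgraphs of $D$ we need a lower bound for the number of spanning trees of a graph in terms of its degrees. Such bounds are due to Alon \cite{Al} and Kostochka \cite{Ko}. A crude form is enough for us, and we include a proof.

\begin{lemma}\label{trees}
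Let $D$ have maximum degree at most $\Delta$, let $v_0$ be a vertex of $D$, and let $N\geq2$. Then
\[\sum_W\prod_{v\in W}d_W(v)\leq(8e\Delta)^N,\]
where $W$ ranges over the sets of $N$ vertices such that $v_0\in W$ and $D[W]$ is connected, and $d_W$ denotes the degree in $D[W]$.
\end{lemma}

\begin{proof}
Order $W$ at random, and let $b(v)$ be the number of neighbours of $v$ which precede it. Then $b(v)$ is uniform on $\{0,\dots,d_W(v)\}$, so $\log(b(v)+1)$ has mean at least $\log(d_W(v)+1)-1$. Hence some order has $\prod(b(v)+1)\geq e^{-N}\prod d_W(v)$. Letting each vertex select at most one edge to an earlier vertex produces $\prod(b(v)+1)$ distinct spanning forests of $D[W]$. Each of them extends to a spanning tree, and a spanning tree contains at most $2^N$ of them. Thus $D[W]$ has at least $(2e)^{-N}\prod d_W(v)$ spanning trees.

On the other hand, there are at most $4^N$ rooted plane trees on $N$ vertices, and each has at most $\Delta^{N-1}$ embeddings in $D$ with its root at $v_0$. So $v_0$ lies in at most $(4\Delta)^N$ subtrees of $D$ on $N$ vertices.
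\end{proof}

\subsection*{The recolouring}
Given a labelling, call a set $W$ of vertices \emph{thin} if $\abs{\phi_i(W)}\abs{\phi_j(W)}\leq m$ for some $i\neq j$.

\begin{lemma}\label{label}
There is an absolute constant $\eps>0$ such that every graph $D$ with maximum degree at most $\eps m^2-1$ has a labelling with the following properties.
\begin{enumerate}
\item[(L1)] If $2\leq\abs{W}\leq M$ and $D[W]$ is connected, then the labelling of $D[W]$ is not bad.
\item[(L2)] No closed neighbourhood $N_D[w]$ contains a thin set of size $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the vertices independent, uniformly random words. Each way in which (L1) or (L2) can fail is an event $\mathcal E$ determined by the words on a set $W=W(\mathcal E)$. Put $x_{\mathcal E}=2^{\abs{W}}\mathbb P(\mathcal E)$. It suffices to show that
\begin{equation}\label{lll}
\sum_{\mathcal E:\,v\in W(\mathcal E)}x_{\mathcal E}\leq\frac12\qquad\text{for every vertex }v.
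\end{equation}
Indeed, we then have
\[\mathbb P(\mathcal E)=x_{\mathcal E}2^{-\abs{W(\mathcal E)}}\leq x_{\mathcal E}\prod_{\mathcal E':\,W(\mathcal E')\cap W(\mathcal E)\neq\emptyset}(1-x_{\mathcal E'})\]
for every $\mathcal E$. This is the hypothesis of the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}, which shows that with positive probability none of the events occurs.

By (Q1) and Lemma~\ref{count}, the labelling of a connected graph $D[W]$ as in (L1) is bad with probability at most $\prod_{v\in W}(Cd_W(v)/m^2)$. By Lemma~\ref{trees}, these events contribute at most $\sum_{N\geq2}(C\eps)^N$ to \eqref{lll}.

For (L2), there are at most $u^24^m$ choices of $i\neq j$ and sets $Y\se X_i$, $Y'\se X_j$ with $\abs{Y}\abs{Y'}\leq m$. By (Q1), a vertex uses letters from both $Y$ and $Y'$ with probability at most $C/m$. So a given set of $m$ vertices is thin with probability at most $(C/m)^m$. A vertex lies in at most $\eps m^2$ closed neighbourhoods, each of which has at most $(e\eps m)^m$ subsets of size $m$. These events therefore contribute at most $m^2(C\eps)^m$. If $\eps$ is small enough, both contributions are at most $1/4$.
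\end{proof}

\begin{proof}[Proof of Lemma~\ref{stability}]
If $c_0$ is small enough and $\ell_0$ is large enough, then Lemma~\ref{label} applies to $D$. Fix the labelling it provides, and colour $G$ as follows.
\begin{itemize}
\item An edge outside $D$ is red if the words of its ends share a letter, and blue otherwise.
\item An edge of $D$ is blue if the words of its ends are linked, and red otherwise.
\end{itemize}

Suppose first that there is a blue $K_\ell$, and hence a blue clique $U$ of size $M\leq \ell$. By the definition of the colouring, the labelling of $D[U]$ satisfies (B1) and (B2). Call a letter \emph{popular} if it is used more than $m^{9/10}$ times on $U$. Each part has at most $2u^2m^{1/10}$ popular letters. Now $U$ is covered by $u+1$ sets: the vertices using no popular letter and, for each $i$, the vertices $v$ for which $\phi_i(v)$ is popular. One of these sets has at least $M/(u+1)>um$ vertices, and all of its subsets satisfy (B4).

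From this set, repeatedly delete a vertex which is the only remaining user of some letter. Each step takes a letter out of use, so there are at most $um$ steps, and we are left with a non-empty set $U'$ satisfying (B3). Let $W$ be the vertex set of a component of $D[U']$. By (B1), the vertices of $U'$ using any given letter lie in a single component. So $W$ also satisfies (B3), and in particular $\abs{W}\geq2$. The labelling of $D[W]$ is thus bad, contradicting (L1).

Suppose next that $U$ is a red clique of size $n$. Any two vertices of $U$ either share a letter, or are adjacent in $D$ and have words which are not linked. By \eqref{link}, sharing a letter is therefore an equivalence relation on $U$. Vertices in different classes are adjacent in $D$, and their words are not linked.

Since $G-E(D)$ has no $K_n$, the clique $U$ contains an edge $ab$ of $D$. This edge is red, so $a$ and $b$ lie in different classes, and hence $U\se N_D(a)\cup N_D(b)$. We may assume that $U_a=U\cap N_D(a)$ has at least $n/2\geq(u+2)m$ vertices. By (L2), each letter is used fewer than $m$ times on $U_a$. All members of a class share a letter with any one of them, so each class has fewer than $um$ vertices in $U_a$. Collecting classes until they cover at least $m$ vertices of $U_a$ thus leaves more than $m$ vertices uncovered. We obtain sets $W,W'\se U_a$ of size $m$ such that no class meets both.

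By (L2), neither $W$ nor $W'$ is thin, so each of them uses more than $\sqrt m$ letters from every part but at most one. By (Q2), some letter used on $W$ is adjacent to some letter used on $W'$. Two vertices in different classes then have linked words, a contradiction.
\end{proof}

\section{Proof of the main result}\label{sec-proof}

A colouring with no monochromatic $K_n+sK_{1,g}$ has the structure required by Lemma~\ref{stability}, once a small set of vertices has been removed. Removing a clique and a maximal packing, and then giving the removed set a Ramsey colouring, is a device from \cite{SZZ}.

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $c=c_0/18$ and $\ell=\lfloor n/2\rfloor$. Every graph Ramsey for $K_n+sK_{1,g}$ is Ramsey for $K_n$. For the converse, suppose that $G\to K_n$ but that $G$ has a colouring with no monochromatic $K_n+sK_{1,g}$.

Call a colour \emph{active} if it contains a $K_n$. At least one colour is active. In each active colour choose a copy of $K_n$, together with a maximal family of copies of $K_{1,g}$ disjoint from it and from each other. This family has fewer than $s$ members. Let $X$ be the set of all vertices chosen. For large $n$,
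\[\abs{X}\leq 2\bigl(n+s(g+1)\bigr)\leq 2^{\ell/2}.\]

Let $D$ be the spanning subgraph of $G-X$ formed by the edges of active colours. By maximality, each active colour has maximum degree less than $g$ in $G-X$. Hence $D$ has maximum degree less than $2g\leq c_0\ell^2$. The remaining edges of $G-X$, if there are any, all have the same inactive colour, so they contain no $K_n$. By Lemma~\ref{stability}, we can recolour $G-X$ with no red $K_n$ and no blue $K_\ell$.

By the bound $R(\ell,\ell)>2^{\ell/2}$ of Erd\H{o}s \cite{Er}, we can recolour $G[X]$ with no monochromatic $K_\ell$. Colour all edges between $X$ and $G-X$ blue. A red clique now lies inside $X$ or inside $G-X$, and so has fewer than $n$ vertices. A blue clique has at most $2(\ell-1)<n$ vertices. This contradicts $G\to K_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For large $n$ the lower bound is Theorem~\ref{lower} with $s=1$. The finitely many remaining $n\geq4$ are covered by decreasing $c$, since $g(n)\geq1$ by the equivalence $K_n\re K_n+K_{n-1}$ of \cite{BL}. The upper bound follows from Theorem~\ref{upper}, as $K_{1,g}$ is connected and has $g+1$ vertices.
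\end{proof}

\section{Large components}\label{sec-upper}

It remains to prove Theorem~\ref{upper}. We use the theorem of Ne\v{s}et\v{r}il and R\"odl \cite{NR} that, for all $k,q\geq2$, there is a graph with no $K_{k+1}$ in which every colouring of the edges with $q$ colours yields a monochromatic $K_k$. Substituting graphs for the vertices of such a graph is an idea from \cite{FGLPS}. Here we substitute cliques, and show that cliques of quadratic size suffice.

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $h=n^2-n$. Let $G_0$ be a graph with no $K_n$ in which every colouring of the edges with $2^{\binom{2h}{2}}$ colours yields a monochromatic $K_{n-1}$, and order its vertices. Let $G$ have vertex set $V(G_0)\times[h]$, with distinct vertices $(a,x)$ and $(b,y)$ adjacent when $a=b$ or $ab\in E(G_0)$.

Colour the edges inside each set $\{a\}\times[h]$ red, and all other edges blue. There is no blue $K_n$, and every red component has $h$ vertices. So if $H$ has a component with more than $h$ vertices, then $G$ is not Ramsey for $K_n+H$. It is therefore enough to prove that $G\to K_n$.

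Suppose that $G$ has a colouring with no monochromatic $K_n$. To each edge $ab$ of $G_0$ with $a<b$, assign the colouring induced on $\{a,b\}\times[h]$, regarded as a colouring of the complete graph on $\{1,2\}\times[h]$. By the choice of $G_0$, there is a clique $a_1<\dots<a_{n-1}$ all of whose edges receive the same colouring. For $i<j$, the colour of the edge from $(a_i,x)$ to $(a_j,y)$ then depends only on $(x,y)$, and we call it $\chi(x,y)$. The colour of the edge from $(a_i,x)$ to $(a_i,y)$ depends only on $\{x,y\}$, because $a_2$ is the first end of one edge of the clique and the second end of another. We call this colour $\psi(x,y)$.

By symmetry, we may assume that the set $A$ of those $x$ for which $\chi(x,x)$ is red has at least $h/2=\binom n2$ elements. For $x\in A$, let $\Gamma(x)$ be the set of $y\in[h]$ for which $\chi(x,y)$ is red. If $y,y'\in\Gamma(x)$ are distinct then $\psi(y,y')$ is blue, since otherwise
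\[(a_1,x),\dots,(a_{n-2},x),(a_{n-1},y),(a_{n-1},y')\]
would form a red $K_n$.

We now choose $x_1,\dots,x_{n-2}\in A$ in turn, with $x_i\notin\bigcup_{j<i}\Gamma(x_j)$, and put $\Gamma_i=\Gamma(x_i)\sm\bigcup_{j<i}\Gamma(x_j)$. The vertices $(a_j,x_j)$ with $j<i$, together with $\{a_i\}\times\Gamma_i$, form a blue clique. Hence $\abs{\Gamma_i}\leq n-i$. Since
\[\sum_{i=1}^{n-2}(n-i)=\binom n2-1<\abs{A},\]
all the choices can be made, and at least $h-\binom n2+1\geq n$ elements of $[h]$ lie in none of the sets $\Gamma(x_i)$. There is no red $K_n$, so two of these elements, say $y$ and $y'$, have $\psi(y,y')$ blue. But then
\[(a_1,x_1),\dots,(a_{n-2},x_{n-2}),(a_{n-1},y),(a_{n-1},y')\]
form a blue $K_n$, a contradiction.
\end{proof}

\section{Further remarks}

The graph $G$ of Section~\ref{sec-upper} is Ramsey for $K_n$, yet it loses every $K_n$ when a subgraph of maximum degree $n^2-n-1$ is deleted. So Corollary~\ref{cor} is also sharp up to the constant. The number of stars in Theorem~\ref{lower} cannot be more than exponential in $n$, since $K_{4^n}\to K_n$.

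Axenovich, Rollin, and Ueckerdt \cite[Theorem 10]{ARU} proved that if $H_1\se H_2$ and $H_1\re H_2$, then $H_1$ and $H_2$ have the same Ramsey graphs for any larger number of colours as well. Theorem~\ref{lower} therefore holds for every number of colours $q\geq 2$.

We have not determined $g(n)$ exactly, and the constant $c$ which our proof provides is extremely small.

\begin{quest}
Does $g(n)/n^2$ converge, and if so, to what limit?
\end{quest}

Clemens, Liebenau, and Reding \cite{CLR} also ask for the longest path which can be added to $K_n$. By Theorem~\ref{upper}, it has at most $n^2-n$ vertices. Our lower bound does not extend to this case, because a graph with no long path can have vertices of arbitrarily large degree.

\begin{quest}
Is there a constant $c>0$ such that, for all large $n$, we have $K_n\re K_n+T$ for every tree $T$ with at most $cn^2$ vertices? Is this true at least for paths?
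\end{quest}

\end{document}
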